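\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Quantum DR hierarchies, $x$--$y$ duality and Witten's $r$-spin class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $x$--$y$ duality of topological recursion to integrals against an arbitrary Cohomological Field Theory (CohFT). The vertices of the duality formula become the top degree Hamiltonian densities of the quantum Double Ramification (DR) hierarchy. We deduce an all-genus mirror theorem: around $u=x^r/r$, the Hamiltonians of fractional index form a Heisenberg algebra and lie on the graph of the differential of the descendant potential of the CohFT multiplied by Witten's $r$-spin class. For the Hodge CohFT, the vertices are integrals over strata of meromorphic differentials.
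\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Double ramification cycles and Hamiltonian densities.}
Throughout, $c_{g,n}\colon V^{\otimes n}\to H^{\rm even}(\M_{g,n};\mathbb C)$ is a CohFT with basis $(e_\alpha)$, metric $\eta$ and flat unit $e_1$. It need not be semisimple or homogeneous. Repeated Greek indices are summed.

The cycle $\DR_g(a_1,\dots,a_n)$ is polynomial in the $a_i$, of degree at most $2g$ \cite{Pix,Spe}. Numbering the markings from $0$, set
\begin{multline}\label{eq:G}
G_\alpha(w)=\eta_{\alpha1}+\sum_{2g+m>0}\frac{\nu^g}{m!}\sum_{s_1,\dots,s_m\ge0}u^{\beta_1}_{s_1}\cdots u^{\beta_m}_{s_m}\\
\times[a_1^{s_1}\cdots a_m^{s_m}]\int_{\DR_g(0,a_1,\dots,a_m,-\sum a_i)}\frac{w\,c_{g,m+2}(e_\alpha,e_{\beta_1},\dots,e_{\beta_m},e_1)}{1-w\psi_0},
\end{multline}
where $u^\beta_s=\partial_x^su^\beta$. Let $H_\alpha(w)$ be the part of $G_\alpha(w)$ with $\sum s_i=2g$. For $\nu=-i\hbar$, the coefficient $H_{\alpha,d}=[w^{d+2}]H_\alpha(w)$ is the top degree part of the quantum DR Hamiltonian density at $\epsilon=0$. The parameter $\epsilon$ is restored in Section~\ref{sec:classical}.

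A DR cycle with an additional weight $0$ is a pull-back. The string equation therefore gives $\partial G_\alpha/\partial u^1_0=wG_\alpha$, and the same holds for $H_\alpha$. Hence $H_\alpha(w)=e^{wu^1_0}\sum_{k\ge0}w^kP_{\alpha,k}$, with $P_{\alpha,k}$ independent of $u^1_0$. For dimension reasons, a given power of $\nu$ and a given polynomial degree occur in only finitely many $P_{\alpha,k}$. For a function $\varphi$ of one variable, we put
\[
H_\alpha[\varphi]=\sum_{k\ge0}P_{\alpha,k}\,\varphi^{(k)}(u^1_0).
\]
Since $H_{\alpha,d}=H_\alpha[u^{d+2}/(d+2)!]$, fractional powers of $u$ define densities of fractional index.

\subsubsection{Spectral curves and their classes.}
A \emph{spectral curve} consists of a compact connected Riemann surface $\Sigma$, its fundamental bidifferential $B$ with vanishing $A$-periods, and two nonzero meromorphic differentials $dx$ and $dy$. Let $R$ be the set of zeros of $dy$. We assume that they are simple, and that $dx$ is regular and nonzero on $R$.

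Near $p\in R$, take the primitives $x$ and $y$ that vanish at $p$, and write $y=\zeta^2/2$. Define
\begin{gather*}
\rho_p=[\zeta]\,x,\qquad T_p(\psi)=-\sum_{k\ge2}(2k-1)!!\,\big([\zeta^{2k-1}]\,x\big)\,\psi^k,\\
\xi_{p,k}(z)=(2k-1)!!\Res_{z'=p}\zeta(z')^{-2k-1}B(z',z),\qquad
B_{p,k;p',k'}=(2k-1)!!\Res_{p}\zeta^{-2k-1}\xi_{p',k'} .
\end{gather*}
The only pole of $\xi_{p,k}$ is at $p$, with principal part $(2k+1)!!\,\zeta^{-2k-2}d\zeta$.

Let $\Omega_{g,n}(z_1,\dots,z_n)$ be the following $n$-differential with values in $H^*(\M_{g,n})$. We sum over stable graphs $\Gamma$ with vertices labelled by $R$, with weight $1/|{\rm Aut}\,\Gamma|$, the push-forward of the product of
\begin{itemize}
\item $\sum_{l\ge0}\frac1{l!}\rho_p^{2-2h-m-l}\pi_{l*}\big(T_p(\psi_{m+1})\cdots T_p(\psi_{m+l})\big)$ for each vertex of genus $h$, valence $m$ and label $p$, where $\pi_l$ forgets the last $l$ markings;
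\item $\sum_{k,k'}B_{p,k;p',k'}\,\psi^k(\psi')^{k'}$ for each edge with ends labelled $p$ and $p'$;
\item $\sum_k\xi_{p,k}(z_i)\,\psi_i^k$ for the $i$-th leg, if its vertex is labelled $p$.
\end{itemize}
The integrals of these classes are the differentials of topological recursion at the zeros of $dy$ \cite{Eyn}. The classes themselves are the descendant classes of a semisimple CohFT \cite{DOSS}.

\subsubsection{Previous work.}
The DR hierarchy was defined in \cite{Bur15} and quantized in \cite{BR16}. Blot and Rossi \cite{BR24} introduced a star product for which its top degree part is integrable. That part was identified with the hierarchy of meromorphic differentials for the trivial CohFT in \cite{BR24}, and for the Hodge CohFT by Blot, Rossi and Sauvaget \cite{BRS}. The quantum tau functions, which use Hamiltonians of integer index, were expressed as intersection numbers in \cite{BLS}.

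The $x$--$y$ duality is a graph formula that turns the topological recursion at the zeros of $dx$ into the one at the zeros of $dy$. It was conjectured in \cite{BCGLS} and proved in \cite{ABDKS}. It concerns the integrals $\int\Omega_{g,n}$, so it only sees the top degree of $\Omega_{g,n}$. Its simplest case is closely related to the Gaussian formulas for $\psi$-integrals of Okounkov \cite{Oko} and Buryak \cite{Bur17}. The latter was derived from DR cycles.

\subsubsection{Present work.}
We prove a duality formula for the integrals $\int c_{g,n}\,\Omega_{g,n}$, which involve all degrees of $\Omega_{g,n}$. It shows that the quantum hierarchy of $c$ governs the product of $c$ with the CohFT of every spectral curve. A limit gives the product with Witten's $r$-spin class.

The proof borrows several known ideas. Computing invariants of $\PP$ from Hamiltonians and caps comes from Symplectic Field Theory \cite{EGH}. Our degeneration is modelled on \cite{OP}, and our scaling limit on \cite{Oko}. The separation of polar and holomorphic parts follows \cite{BS}, and the form of Theorem~\ref{thm:spin} is inspired by Givental's formalism \cite{Giv}.

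\subsection{Main result}
Substitute $u=y\,e_1+v$ in $H_\alpha(w)$. The \emph{dual current} is the one-form
\begin{equation}\label{eq:J}
J_\alpha=-\eta_{\alpha1}\,x\,dy+\sum_{k\ge0}\Big(-d\circ\frac1{dy}\Big)^k\,[w^{k+1}]\big(e^{-wy}H_\alpha(w)\big)\,dx .
\end{equation}
It is a power series in $\nu$ and the jets of $v$, and each coefficient is a finite sum.

An \emph{auxiliary system} is a collection $\omega_{g,m}$, for $m\ge1$ and $2g-2+m>0$, of symmetric $V^{\otimes m}$-valued meromorphic $m$-differentials on $\Sigma$ that are holomorphic near $R^m$. We complete it by $\omega_{0,1}=0$ and $\omega_{0,2}=\eta^{-1}B$.

Its \emph{transform} $\sum_g\nu^{g-1+n}\omega^\vee_{g,n}$ is the sum over connected bipartite graphs with $n$ numbered white vertices, weighted by $1/|{\rm Aut}|$ and evaluated as follows.
\begin{itemize}
\item The $i$-th white vertex carries $J_{\alpha_i}(z_i)$. Each incident edge differentiates it with respect to a jet variable $v^\beta_s$. Then $v$ is set to $0$.
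\item A black vertex of valence $m$ carries the corresponding components and $x$-derivatives of $\sum_g\nu^{g-1+m}\omega_{g,m}/(dx_1\cdots dx_m)$, evaluated at the adjacent points $z_i$.
\item When both arguments of $B$ belong to the same white vertex, $B$ is replaced by $B-dx\,dx'/(x-x')^2$.
\end{itemize}
Finitely many graphs contribute to each $\omega^\vee_{g,n}$. We identify $V$ with $V^*$ by $\eta$.

\begin{thm}[main theorem]\label{thm:main}
Fix a CohFT and a spectral curve. There is exactly one auxiliary system such that every $\omega^\vee_{g,n}$ with $2g-2+n>0$ has, in each variable, poles only at $R$ and vanishing $A$-periods. Its transform is
\begin{equation}\label{eq:main}
\omega^\vee_{g,n}(z_1,\dots,z_n)=\int_{\M_{g,n}}c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\Omega_{g,n}(z_1,\dots,z_n).
\end{equation}
This auxiliary system has poles only at the zeros and poles of $dx$ and at the poles of $dy$.
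\end{thm}

\begin{rem}
For the trivial CohFT, the formula of \cite{BSSZ} gives $H(w)=\exp(wS(w\sqrt\nu\,\partial_x)u)$ up to a total derivative, where $S(z)=\sinh(z/2)/(z/2)$. The transform is then the formula of \cite{ABDKS}, up to sign conventions. Under the hypotheses of that paper, the auxiliary system is the topological recursion at the zeros of $dx$. For a general CohFT our proof constructs the auxiliary system recursively, and we do not give a geometric description of it. It does not appear in Theorem~\ref{thm:spin} below.
\end{rem}

\subsection{Formulation in terms of integrable hierarchies}

\subsubsection{Quantum hierarchies.}
Write $v^\alpha=\sum_{m\in\mathbb Z}q^\alpha_mx^m$. Let $\mathcal W$ be the space of power series in $\nu$ and the $q^\alpha_m$ with the following property: for each power of $\nu$ and each $l$, the sum $m_1+\dots+m_l$ is bounded above on the monomials $q_{m_1}\cdots q_{m_l}$ that occur. After absorbing powers of $i$ into the $q_m$, the star product of \cite{BR24} is
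\[
f\star f'=f\exp\Big(\nu\sum_{k>0}k\,\eta^{\alpha\beta}\overleftarrow{\frac{\partial}{\partial q^\alpha_{k-1}}}\,\overrightarrow{\frac{\partial}{\partial q^\beta_{-k-1}}}\Big)f'.
\]
It is well defined on $\mathcal W$. It contracts $v^\alpha(x)$ on the left with $v^\beta(x')$ on the right to $\nu\eta^{\alpha\beta}/(x-x')^2$, expanded for $|x|<|x'|$.

We write $f\equiv0$ if $f$ vanishes once all $q_m$ with $m<0$ are set to zero, that is, for $v$ regular at $x=0$. The left factor of a star product is never differentiated in these variables. Hence
\begin{equation}\label{eq:ideal}
f\equiv0\quad\Longrightarrow\quad f\star f'\equiv0 .
\end{equation}

Let $y\in\mathbb C[[x]]$ vanish to order $r\ge2$, and write $y=\zeta^r/r$. For $j\in\mathbb Z$, put
\[
J_{\alpha,j}=\Res_{x=0}\zeta^jJ_\alpha\in\mathcal W.
\]
For $j\ne-r$, integration by parts gives
\begin{equation}\label{eq:frac}
J_{\alpha,j}=\Res_{x=0}H_\alpha\Big[\frac{(ru)^{1+j/r}}{j+r}\Big]\Big|_{u=ye_1+v}dx .
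\end{equation}
Thus $J_{\alpha,j}$ is, up to normalization, the Hamiltonian of index $j/r-1$, expanded around $ye_1$.

\begin{prop}\label{prop:heis}
For all $j,j'\in\mathbb Z$, we have $[J_{\alpha,j},J_{\beta,j'}]=\nu\,j'\,\eta_{\alpha\beta}\,\delta_{j+j',0}$.
\end{prop}

Let $W_{g,n}(a_1,\dots,a_n)$, for $0\le a_i\le r-2$, be Witten's $r$-spin class, normalized as in \cite{PPZ}. Its degree is $D=((r-2)(g-1)+\sum a_i)/r$, and we put $\widehat W_{g,n}=(-r)^DW_{g,n}$. For $r=2$ this class is $1$.

Write each positive integer $j$ not divisible by $r$ as $j=rk+a+1$, with $0\le a\le r-2$, and set $N_j=j(j-r)\cdots(a+1)$. The descendant potential of the product CohFT is
\[
F(t)=\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\nu^{g-1}}{n!}\sum_{j_1,\dots,j_n}t^{\alpha_1}_{j_1}\cdots t^{\alpha_n}_{j_n}\int_{\M_{g,n}}c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\widehat W_{g,n}(a_1,\dots,a_n)\prod_i\psi_i^{k_i}.
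\]

\begin{thm}\label{thm:spin}
Let $r\ge2$ and $y=x^r/r$. For $j>0$ not divisible by $r$, put
\[
K_{\alpha,j}=\frac{J_{\alpha,j}}{N_j},\qquad
\bt^\alpha_j=\frac{N_j}{j}\,\eta^{\alpha\beta}J_{\beta,-j}+\delta^\alpha_1\delta_{j,r+1}.
\]
The $\bt^\alpha_j$ commute with each other, and for every CohFT
\begin{equation}\label{eq:cone}
K_{\alpha,j}\equiv\nu\,\frac{\partial F}{\partial t^\alpha_j}(\bt),
\end{equation}
where the right-hand side is computed with the star product. These identities determine $F$.
\end{thm}

\subsubsection{Classical hierarchies and the Hodge CohFT.}\label{sec:classical}
Let $\Lambda(\theta)=\sum\theta^l\lambda_l$. The densities with dispersion $\epsilon$ are obtained by applying \eqref{eq:G} to the CohFT $c\,\Lambda(\theta)$ and setting $\theta=\epsilon^2/\nu$. Both theorems therefore hold for all $\epsilon$.

Terms of order $\nu^g$ have degree at most $g$ in $\theta$, so we may then set $\nu=0$ in \eqref{eq:cone}. The fractional Hamiltonians of the \emph{classical} DR hierarchy thus satisfy \eqref{eq:cone} with the ordinary product, where $\nu F$ is replaced by the generating series of the integrals $\epsilon^{2g}\int\lambda_g\,c\,\widehat W\prod\psi_i^{k_i}$.

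Take now $c=\Lambda(\mu)\Lambda(\theta)$. By \cite[Theorem 1]{BRS}, the coefficients of $H(w)$ are the falling factorial coefficients of the corresponding integrals over the strata $\overline{\mathcal H}_g(-1,m_1,\dots,m_n,2g-1-\sum m_i)$. Our theorems compute from these strata all double Hodge integrals against Witten's class, and against the class of any spectral curve.

\subsection{A closed formula for descendant integrals}
Let $\E$ be a $\mathbb C[[\nu]]$-linear form on $\mathcal W$ with $\E[1]=1$. Its cumulants $\kappa$ are defined by
\[
\E[f_1\star\dots\star f_n]=\sum\prod_I\kappa(f_I),
\]
where the sum runs over the partitions of $\{1,\dots,n\}$ into blocks $I$, each kept in its natural order. We write $\kappa_g(f_1,\dots,f_n)$ for the coefficient of $\nu^{g-1+n}$, and call it \emph{stable} if $2g-2+n>0$.

The geometric input for both theorems is the following identity, proved in Section~\ref{sec:closed}.

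\begin{prop}\label{prop:closed}
Let $y=x^2/2$ and $\E[f]=f|_{q=0}$. For $2g-2+n>0$ and $d_1,\dots,d_n\in\mathbb Z$,
\[
\kappa_g\Big(\frac{J_{\alpha_1,2d_1+1}}{(2d_1+1)!!},\dots,\frac{J_{\alpha_n,2d_n+1}}{(2d_n+1)!!}\Big)=\int_{\M_{g,n}}c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\prod_i\psi_i^{d_i}.
\]
The right-hand side is $0$ if some $d_i<0$. Double factorials of negative odd integers are defined by $m!!=(m+2)!!/(m+2)$.
\end{prop}

\section{Proof of Proposition~\ref{prop:heis}}

Let $f=H_\alpha[\varphi]$ and $f'=H_\beta[\chi]$. The two star products of $\Res f\,dx$ and $\Res f'dx$ come from the two expansions of the same sum of contractions. Their difference is given by the residue at $x=x'$, as in the commutator formula of \cite[Section 2]{BR24}. It has the form $\Res C\,dx$, where
\begin{equation}\label{eq:bil}
C=\sum_{k,l\ge1}\varphi^{(k)}(u^1_0)\,\chi^{(l)}(u^1_0)\,Q_{kl}
\end{equation}
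and the differential polynomials $Q_{kl}$ do not depend on $\varphi$, $\chi$ or $u^1_0$. Only derivatives of $\varphi$ and $\chi$ occur. So the formula also applies to $J_{\alpha,-r}$, for which $\varphi$ is a logarithm.

Write $C=\sum_{m\ge1}\nu^mC_m$. Then $C_m$ has differential degree $2m-1$.

The quantum DR Hamiltonians commute \cite{BR16}, and our commutator is the top degree part of theirs \cite[Remark 2.7]{BR24}. Hence each $C_m$ is a total derivative when $\varphi$ and $\chi$ are polynomials. To pass to general $\varphi$ and $\chi$, we use the following observation: an expression bilinear in the derivatives of $\varphi$ and $\chi$, as in \eqref{eq:bil}, vanishes identically if it vanishes for all polynomials.

Let $m\ge2$, and suppose $C_m=\partial_xA$ with $A$ of differential degree $2m-2$. Then
\[
\frac{\partial A}{\partial u^\gamma_s}=\sum_{k\ge0}(-\partial_x)^k\frac{\partial C_m}{\partial u^\gamma_{s+k+1}},\qquad
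(2m-2)A=\sum_{s\ge1}s\,u^\gamma_s\frac{\partial A}{\partial u^\gamma_s}.
\]
So $A=\mathcal LC_m$ for a universal linear differential operator $\mathcal L$. By the observation, $C_m=\partial_x\mathcal LC_m$ for all $\varphi$ and $\chi$. Thus $\Res C_m\,dx=0$.

For $m=1$, the form $C_1\,dx$ is the pull-back along $x\mapsto u(x)$ of
\[
\eta^{\gamma\delta}\,\frac{\partial f}{\partial u^\gamma_0}\;d\frac{\partial f'}{\partial u^\delta_0}\,\Big|_{\nu=0}.
\]
This one-form is closed for polynomials, hence for all $\varphi$ and $\chi$. By the homotopy formula along $ye_1+\sigma v$, $0\le\sigma\le1$, its residue does not depend on $v$. At $v=0$ and $\nu=0$ we have $\partial f/\partial u^\gamma_0=\eta_{\alpha\gamma}\varphi'(y)$. The commutator is therefore
\[
\nu\eta_{\alpha\beta}\Res\varphi'(y)\,d\chi'(y).
\]
Taking $\varphi'(y)=\zeta^j$ and $\chi'(y)=\zeta^{j'}$ gives the proposition. \qed

\section{Proof of the main theorem}

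\subsection{From correlators to identities between Hamiltonians}

\begin{lem}\label{lem:cone}
Let $y=x^r/r$. Let $\E[f]=(e^{\mathcal D}f)|_{q=0}$, where
\[
\mathcal D=\sum_{2g-2+m>0,\ m\ge1}\nu^{g-1+m}\mathcal D_{g,m}
\]
and $\mathcal D_{g,m}$ is a constant coefficient operator, homogeneous of order $m$ in the $\partial/\partial q^\alpha_k$ with $k\ge0$. Suppose that, for indices $j_i$ not divisible by $r$, the stable cumulant $\kappa_g(J_{\alpha_1,j_1},\dots,J_{\alpha_n,j_n})$ equals
\[
\prod_i N_{j_i}\int_{\M_{g,n}}c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\widehat W_{g,n}(a_1,\dots,a_n)\prod_i\psi_i^{k_i}
\]
when all $j_i>0$, and vanishes otherwise. Then Theorem~\ref{thm:spin} holds for this $r$.
\end{lem}

\begin{proof}
Grade $\mathcal W$ by $\deg q=1$ and $\deg\nu=2$. The star product preserves the degree, and $\mathcal D$ raises it. Up to terms of degree at least $2$,
\[
J_{\alpha,j}=\eta_{\alpha\beta}\,q^\beta_{-j-1}-\eta_{\alpha1}\delta_{j,-r-1}.
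\]
The lowest terms of the $\bt^\alpha_j$ are thus nonzero multiples of the independent variables $q^\alpha_{j-1}$. It follows that the right-hand side of \eqref{eq:cone} is well defined, and that \eqref{eq:cone} determines $F$.

The unstable cumulants are
\[
\kappa_0(J_{\alpha,j})=-\eta_{\alpha1}\delta_{j,-r-1},\qquad
\kappa_0(J_{\alpha,j},J_{\beta,j'})=\max(j',0)\,\eta_{\alpha\beta}\,\delta_{j+j',0}.
\]
Put $U=\exp_\star(\nu^{-1}\sum t^\alpha_jK_{\alpha,j})$. The hypothesis gives $\E[U]=e^{F(t)}$. It also shows that $\E$ kills every product of $K$'s and $\bt$'s whose last factor is a $\bt$.

By Proposition~\ref{prop:heis}, the $\bt$'s commute and $\bt^\alpha_j\star U=U\star(\bt^\alpha_j+t^\alpha_j)$. Let $f$ be the difference of the two sides of \eqref{eq:cone}. Moving the $\bt$'s to the right gives
\[
\E[f\star U]=\nu\frac{\partial e^F}{\partial t^\alpha_j}-\nu\frac{\partial F}{\partial t^\alpha_j}\,e^F=0 .
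\]

If $j'\ge0$ is divisible by $r$, the density in \eqref{eq:frac} is regular at $x=0$ whenever $v$ is, so $J_{\beta,j'}\equiv0$. Such a mode commutes with $f$ and with all positive modes. Moving it to the left and using \eqref{eq:ideal}, we conclude that
\[
\E[f\star J_{\beta_1,j_1}\star\dots\star J_{\beta_l,j_l}]=0\qquad\text{for all }l\ge0\text{ and all }j_1,\dots,j_l>0.
\]

Suppose that $f\not\equiv0$. Let $f_N$ be the nonzero part of lowest degree $N$ of its restriction to $q_{<0}=0$. The part of degree $N+l$ of the last display is
\[
\nu^l\,j_1\cdots j_l\,\frac{\partial^lf_N}{\partial q^{\beta_1}_{j_1-1}\cdots\partial q^{\beta_l}_{j_l-1}}\Big|_{q=0}.
\]
All Taylor coefficients of $f_N$ therefore vanish, a contradiction.
\end{proof}

Proposition~\ref{prop:closed} is the hypothesis of this lemma for $r=2$ and $\mathcal D=0$. Hence Theorem~\ref{thm:spin} holds for $r=2$.

\subsection{An arbitrary simple critical point}

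\begin{lem}\label{lem:morse}
Let $y=\zeta^2/2$ with $x=\rho\zeta+O(\zeta^2)$ and $\rho\ne0$. For $k\ge0$, put
\[
\tau^\beta_k=(2k-1)!!\,\eta^{\beta\gamma}J_{\gamma,-2k-1}+\rho\,\delta^\beta_1\delta_{k,1}.
\]
Then, for all $d\ge0$, we have $J_{\alpha,2d}\equiv0$ and
\begin{multline}\label{eq:morse}
\frac{J_{\alpha,2d+1}}{(2d+1)!!}\equiv\sum_{2h-1+m>0}\frac{\nu^h\rho^{1-2h-m}}{m!}\sum_{k_1,\dots,k_m}\tau^{\beta_1}_{k_1}\star\dots\star\tau^{\beta_m}_{k_m}\\
\times\int_{\M_{h,m+1}}c_{h,m+1}(e_\alpha,e_{\beta_1},\dots,e_{\beta_m})\,\psi_0^d\psi_1^{k_1}\cdots\psi_m^{k_m}.
\end{multline}
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:frac}, as in the previous proof.

The elements $\tau_0$ and $\tau_1$ have no term of degree $0$, and the integral vanishes unless $\sum k_i\le3h-2+m$. So the sum in \eqref{eq:morse} is finite in each degree.

Assume first that $\rho=1$, so that $y=x^2/2+b(x)$ with $b=O(x^3)$. For the family $y_\sigma=x^2/2+\sigma b$, every coefficient of both sides of \eqref{eq:morse} is a polynomial in $\sigma$. By \eqref{eq:frac}, its expansion in $\sigma$ is obtained from the case $\sigma=0$ by the translation $v\mapsto v+\sigma be_1$. This translation commutes with $\star$ and preserves $\equiv$. The case $\sigma=0$ is Theorem~\ref{thm:spin} for $r=2$. The identity therefore holds for all $\sigma$.

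For general $\rho$, put $x=\rho\tilde x$ and $\nu=\rho^2\tilde\nu$. The densities $H_\alpha(w)$ and the contraction $\nu/(x-x')^2$ keep their form in the new variables. Moreover $J=\rho\tilde J$ and $\tau=\rho\tilde\tau$. This produces the factor $\rho^{1-2h-m}$.
\end{proof}

\subsection{Induction}
Take one copy of the variables $q$ for each $p\in R$, and let $J_{p;\alpha,j}$ be the modes at $p$. Modes at different points commute.

Given an auxiliary system, define $\E[f]=(e^{\mathcal D}f)|_{q=0}$ with $\mathcal D=\sum\nu^{g-1+m}\mathcal D_{g,m}$. Here $m!\,\mathcal D_{g,m}$ is obtained from the Taylor expansions of $\omega_{g,m}/(dx_1\cdots dx_m)$ at the points of $R^m$, by replacing $x^ke_\alpha$ at $p$ with $\partial/\partial q^\alpha_{p,k}$. We include $(g,m)=(0,2)$, after subtracting $\eta^{-1}/(x-x')^2$ when both points are near the same $p$.

The star product supplies the subtracted term between distinct factors. Wick's formula therefore gives
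\begin{equation}\label{eq:wick}
\kappa_g(J_{p_1;\alpha_1,j_1},\dots,J_{p_n;\alpha_n,j_n})=\Res_{z_n=p_n}\cdots\Res_{z_1=p_1}\zeta_1^{j_1}\cdots\zeta_n^{j_n}\,\omega^\vee_{g,n},
\end{equation}
with $\omega^\vee_{g,n}$ expanded for $|\zeta_1|\ll\dots\ll|\zeta_n|$.

Let $\Theta_{g,n}$ denote the right-hand side of \eqref{eq:main}. The theorem will follow from three statements about a stable pair $(g,n)$.
\begin{enumerate}
\item We have $\omega^\vee_{g,n}=\omega_{g,n}+L_{g,n}$, where $L_{g,n}$ only involves the $\omega_{g',m}$ with $2g'+m<2g+n$.
\item Near $R^n$, the differential $\omega^\vee_{g,n}$ has no pole along the diagonals.
\item If $\omega^\vee_{g',m}=\Theta_{g',m}$ for all stable $(g',m)$ with $2g'+m<2g+n$, then $\omega^\vee_{g,n}-\Theta_{g,n}$ is holomorphic near $R^n$.
\end{enumerate}

\subsubsection*{Item 1.}
In a contributing graph, $2g-2+n$ is a sum of nonnegative terms. A white vertex of genus $h$ and valence $m$ gives $2h-1+m$, and a black one gives $2h-2+m$. If one black vertex accounts for the whole sum, then all white vertices have genus $0$ and valence $1$. The corresponding term of $J_\alpha$ is $\eta_{\alpha\beta}v^\beta dx$, so this graph contributes $\omega_{g,n}$.

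In the same way, $\omega^\vee_{0,2}=\eta B$. Clearly $\omega^\vee_{0,1}=-\eta_{\alpha1}\,x\,dy$.

\subsubsection*{Item 2.}
By Proposition~\ref{prop:heis}, the commutator of two modes is a scalar multiple of $\nu$. By induction on the number of factors, exchanging two adjacent modes in a product changes only the cumulant of the block formed by these two modes, and only its part $\kappa_0$. So stable cumulants do not depend on the order of their arguments.

By \eqref{eq:wick}, the expansions of $\omega^\vee_{g,n}$ for all orderings of the $|\zeta_i|$ coincide. Choosing $\zeta_i$ as the smallest variable shows that its exponents are bounded below. This holds for every $i$. Hence $\omega^\vee_{g,n}$ is a power series divided by a monomial.

\subsubsection*{Item 3.}
By Item 2 and symmetry, it suffices to compare principal parts in $z_1$ at each $p\in R$. Multiply the identities of Lemma~\ref{lem:morse} on the right by $n-1$ modes, use \eqref{eq:ideal}, and apply $\E$.

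The first identity gives $\Res_{z_1=p}\zeta^{2d}\omega^\vee_{g,n}=0$ for $d\ge0$. The same holds for $\Theta_{g,n}$.

In the second identity, expand both sides in cumulants. By induction on $n$, we may discard all partitions that have a block made only of the additional modes. Thus $\Res_{z_1=p}\zeta^{2d+1}\omega^\vee_{g,n}/(2d+1)!!$ is given by the right-hand side of \eqref{eq:morse}, with the product of the $\tau$'s replaced by a sum of products of cumulants. This sum runs over the partitions of
\[
\{\tau_{k_1},\dots,\tau_{k_m},z_2,\dots,z_n\}
\]
in which each block contains a $\tau$, with a genus assigned to each block. There are four kinds of blocks.
\begin{itemize}
\item A block $\{\tau_k\}$ of genus $0$ gives $[\psi^k]T_p(\psi)\,e_1$.
\item A block $\{\tau_k,\tau_{k'}\}$ of genus $0$ gives $B_{p,k;p,k'}\,\eta^{-1}$.
\item A block $\{\tau_k,z_i\}$ of genus $0$ gives $\xi_{p,k}(z_i)\,e_{\alpha_i}$.
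\item A stable block gives some $\omega^\vee_{g',m'}$, with $(2k-1)!!\Res_p\zeta^{-2k-1}$ applied to the variable of each $\tau_k$.
\end{itemize}
Since $T_p=O(\psi^2)$, the integral in \eqref{eq:morse} vanishes unless its moduli space remains stable after forgetting the markings of the first kind. Hence stable blocks satisfy $2g'+m'<2g+n$, and are given by $\Theta_{g',m'}$. The residues turn the leg factors $\xi_{p',k'}$ of $\Theta_{g',m'}$ into the edge factors $B_{p,k;p',k'}$.

Now apply $\Res_{z_1=p}\zeta^{2d+1}/(2d+1)!!$ to the graph sum defining $\Theta_{g,n}$. This selects the label $p$ and the class $\psi_1^d$ at the first leg. Split $c_{g,n}$ by the CohFT axioms and remove the vertex carrying this leg. Its $T_p$-insertions, its loops, its other legs, and the connected components of the rest of the graph are exactly the four kinds of blocks, with the same weights. This proves Item 3.

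\subsubsection*{Conclusion.}
Define $\omega_{g,n}=\Theta_{g,n}-L_{g,n}$ by induction on $2g+n$. Item 3, applied with $\omega_{g,n}$ temporarily set to $0$, shows that this differential is holomorphic near $R^n$. We obtain an auxiliary system with transform $\Theta$. The $\Theta_{g,n}$ have the required poles and periods, because the $\xi_{p,k}$ do.

The diagonals and the divisors $\{z_i=p\}$, for $p\in R$, are irreducible and meet $R^n$. So $\omega_{g,n}$ has no pole along them. By induction, its only possible poles lie over the zeros and poles of $dx$ and the poles of $dy$.

Finally, take any auxiliary system with the stated property. By induction and Item 3, $\omega^\vee_{g,n}-\Theta_{g,n}$ is holomorphic on $\Sigma^n$. Its $A$-periods vanish, so it is zero. Item 1 then determines $\omega_{g,n}$. \qed

\section{Proof of Theorem~\ref{thm:spin}}

The case $r=2$ was treated above, so let $r\ge3$. Consider the spectral curve
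\[
\Sigma=\PP,\qquad B=\frac{dx\,dx'}{(x-x')^2},\qquad y=\frac{x^r}{r}-\sigma x,\qquad\sigma\neq0 .
\]
Its CohFT is Witten's class shifted in the direction $a=1$. This is proved in \cite{DNOPS}, and in \cite[Theorem A(2) and its proof]{CCGG} by matching the topological part, the $R$-matrix and the translation. In our normalization the statement is
\begin{multline*}
\Omega_{g,n}=\sum_{a_i,k_i}\sum_{l\ge0}\frac{(-\sigma)^l}{l!}\,\pi_{l*}\widehat W_{g,n+l}(a_1,\dots,a_n,1,\dots,1)\\
\times\prod_i\psi_i^{k_i}\Big(-d\circ\frac1{dy}\Big)^{k_i}\Big(-d\,\frac{x_i^{r-2-a_i}}{y'(x_i)}\Big),
\end{multline*}
where the sum is finite.

The auxiliary system of Theorem~\ref{thm:main} has poles only at $\infty$, so it is polynomial in the $x_i$. We claim that it is also polynomial in $\sigma$. By induction, $\omega_{g,n}=\Theta_{g,n}-L_{g,n}$ is a polynomial in $(x_1,\dots,x_n,\sigma)$ divided by a product of powers of the $x_i^{r-1}-\sigma$ and the $x_i-x_j$. It has no pole for $\sigma\ne0$, and no component of this denominator lies in $\{\sigma=0\}$. The claim follows.

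We may therefore set $\sigma=0$ in \eqref{eq:main}. For $y=x^r/r$, we obtain a system of polynomial differentials whose transform is
\[
\omega^\vee_{g,n}=\sum_{j_1,\dots,j_n}\Big(\int_{\M_{g,n}}c_{g,n}\,\widehat W_{g,n}(a_1,\dots,a_n)\prod_i\psi_i^{k_i}\Big)\prod_iN_{j_i}\frac{dx_i}{x_i^{j_i+1}} .
\]
Define $\E$ from the Taylor expansions of this system at $x=0$. Here $\mathcal D_{0,2}=0$. Wick's formula \eqref{eq:wick} still applies, and shows that $\E$ satisfies the hypothesis of Lemma~\ref{lem:cone}. \qed

\section{Proof of the closed formula for descendant integrals}\label{sec:closed}

We prove Proposition~\ref{prop:closed}. Fix a stable pair $(g,n)$ and real numbers $w_1,\dots,w_n>0$, and write $c=c_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})$. Let $\mathsf p$ be the point class of $\PP$, and let ${\rm st}$ denote stabilization. We compute in two ways the behaviour as $M\to+\infty$ of
\[
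\Phi(M)=\sum_{d\ge0}\Big(\frac M2\Big)^{2d}\int_{[\M_{g,n}(\PP,d)]^{\rm vir}}{\rm st}^*c\;\prod_{i=1}^n\frac{w_i^2\,{\rm ev}_i^*\mathsf p}{1-w_i\psi_i}.
\]

\subsection{Step 1: Ancestors}
The comparison of descendants and ancestors \cite{KM} replaces $\mathsf p/(1-w\psi_i)$ by $\mathsf S(w)\mathsf p/(1-w\,{\rm st}^*\psi_i)$, where $\mathsf S$ records the genus $0$ two-point invariants. In degree $d$, these are
\[
\langle\psi^{2d-1}\mathsf p,1\rangle_d=\frac1{d!^2},\qquad\langle\psi^{2d-2}\mathsf p,\mathsf p\rangle_d=\frac d{d!^2}.
\]
Therefore
\[
\mathsf S(w)\mathsf p=I_0(Mw)\,\mathsf p+\tfrac M2\,I_1(Mw).
\]
Both Bessel functions $I_0(z)$ and $I_1(z)$ are equivalent to $e^z/\sqrt{2\pi z}$ as $z\to+\infty$.

Consider a Gromov--Witten class of $\PP$ with quantum parameter $M^2/4$, whose $n$ insertions are each $\mathsf p$ or $M/2$. By the dimension formula, its part in $H^{2k}(\M_{g,n})$ is proportional to $M^{g-1+n-k}$. So the leading term is given by the topological field theory.

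The element $\mathsf f=\mathsf p+M/2$ has integral $1$. Quantum multiplication by $\mathsf f$, and by the handle element $2\mathsf p$, both send $\mathsf f$ to $M\mathsf f$. The topological theory thus takes the value $M^{g-1+n}$ on $\mathsf f^{\otimes n}$. We obtain
\begin{equation}\label{eq:first}
\lim_{M\to\infty}\frac{\Phi(M)}{M^{g-1+n/2}\,e^{M\sum w_i}}=\prod_i\frac{w_i^{3/2}}{\sqrt{2\pi}}\int_{\M_{g,n}}\frac{c}{\prod_i(1-w_i\psi_i)} .
\end{equation}

\subsection{Step 2: Degeneration}
Degenerate $\PP$ to a chain of $n+2$ rational curves, numbered $0,\dots,n+1$, with the $i$-th point condition on the $i$-th curve. The degeneration formula \cite{Li} writes $\Phi$ as a sum over connected graphs whose vertices carry virtual classes of relative maps. An edge of contact order $a$ contributes the factor $a$. We push the class of each vertex to its moduli space of curves, or to a point if that space is unstable. There are three kinds of vertices.

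\emph{Marked vertices.} By rigidification \cite[Section 1.5.3]{MP}, the point condition turns the virtual class into the rubber class, which pushes forward to $\DR_h(0,a_1,\dots,a_m)$. Here $a_l$ is the contact order, with a minus sign for edges going to the previous curve. Stabilization only contracts unmarked rational bridges, so the cotangent line at the marking is a pull-back. The string equation gives
\[
\int_{\DR_h(0,a)}\frac{w^2\,c_{h,m+1}(\cdots)}{1-w\psi_0}=\int_{\DR_h(0,a,0)}\frac{w\,c_{h,m+2}(\cdots,e_1)}{1-w\psi_0}.
\]
This is the integral in \eqref{eq:G} for $\sum a_l=0$.

\emph{Unmarked vertices over an inner curve.} Suppose that such a vertex is stable. By the divisor equation, its class times its degree is $\pi_*\DR_h(0,a)=\pi_*\pi^*\DR_h(a)=0$. So only trivial cylinders remain. A cylinder of degree $a$ contributes $1/a$, and we merge its two edges into one.

\emph{Caps, that is, vertices over the two end curves.} A cap of genus $h$ and profile $\mu$ has virtual dimension $2h-2+|\mu|+\ell(\mu)$. We assign to it the factor $(M/2)^{|\mu|}$. These factors multiply to $(M/2)^{2d}$.

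An unstable cap contributes only if $h=0$ and $\mu=(1)$. We call it a \emph{disc}. It has class $1$, and it inserts $e_1$ at the adjacent vertex.

The class of a stable cap has codimension $h-1-|\mu|$. If $k$ discs are attached to it, $k$ of its markings are forgotten. So it contributes only if
\begin{equation}\label{eq:cap}
|\mu|+k\le h-1 .
\end{equation}

We now sum over contact orders. Fix real numbers $b_1<\dots<b_n$. At the $i$-th marked vertex, impose $\sum a_l=0$ by integrating $e^{X_i\sum a_l}\,dX_i/(2\pi\mathrm i)$ over the segment
\[
{\rm Re}\,X_i=b_i/\sqrt M,\qquad|{\rm Im}\,X_i|\le\pi.
\]
A factor $a_l^s$ then becomes $s$ derivatives in $X_i$. The sum over the discs attached to this vertex evaluates $G_{\alpha_i}(w_i)$ at $u=M\cosh(X_i)\,e_1$. An edge between marked vertices $i<j$ gives the kernel
\[
\eta^{-1}\sum_{a>0}a\,e^{a(X_i-X_j)}=\frac{\eta^{-1}}{4\sinh^2((X_i-X_j)/2)} .
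\]
All these sums converge absolutely on the contours.

After this resummation, finitely many terms remain, by \eqref{eq:cap}. In each of them, a marked vertex of genus $h$ is $e^{w_iM\cosh X_i}$ times a polynomial in the derivatives of positive order of $M\cosh X_i$. It involves at most $2h$ derivatives in all, counting those that act on its edges.

\subsection{Step 3: Scaling limit}
Put $X_i=x_i/\sqrt M$, so that ${\rm Re}\,x_i=b_i$. On the contours, uniformly for large $M$, the following estimates hold.
\begin{itemize}
\item ${\rm Re}(M\cosh X)-M\le C-2({\rm Im}\,x)^2/\pi^2$, and $M\cosh X-M\to x^2/2$.
\item For $s\ge1$, the function $M^{-s/2}\partial_X^s(M\cosh X)$ is bounded by $C(1+|x|)$, and tends to $\partial_x^s(x^2/2)$.
\item The $s$-th derivative of the kernel, divided by $M^{1+s/2}$, is bounded, because the $b_i$ are distinct. It tends to the $s$-th derivative of $\eta^{-1}/(x_i-x_j)^2$.
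\end{itemize}

Consider a term whose marked vertices have genera $h_i$ and whose stable caps have genera $h'_l$. Let $E_0$ be the number of edges between marked vertices, and $E_1$ the number of other edges not adjacent to a disc. The latter have bounded contact orders, so they contribute bounded factors. By \eqref{eq:cap} and the estimates, the term is $O(M^Ne^{M\sum w_i})$, where
\[
N=\sum_ih_i+E_0+\sum_l(h'_l-1)-\frac n2=g-1+\frac n2-E_1 .
\]

If there is a stable cap, then $E_1\ge1$ by connectedness, and the term is negligible. A term is also negligible if some marked vertex involves fewer than $2h_i$ derivatives. In the limit, $G$ is thus replaced by $H$ and no stable cap remains.

Let $e^{\sum w_ix_i^2/2}A(w,x)$ be the coefficient of $\nu^{g-1+n}$ in the sum of all connected contractions between distinct factors of
\[
H_{\alpha_1}(w_1)(x_1)\cdots H_{\alpha_n}(w_n)(x_n),
\]
with kernel $\nu\eta^{-1}/(x_i-x_j)^2$, evaluated at $u=\frac{x^2}2e_1$. The function $A$ is polynomial in $w$ and rational in $x$, with poles only on the diagonals. Dominated convergence and \eqref{eq:first} give
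\begin{equation}\label{eq:gauss}
\int_{{\rm Re}\,x_i=b_i}A(w,x)\prod_i\frac{e^{w_ix_i^2/2}\,dx_i}{\mathrm i\sqrt{2\pi}}=\prod_iw_i^{3/2}\int_{\M_{g,n}}\frac{c}{\prod_i(1-w_i\psi_i)} .
\end{equation}

\subsection{Step 4: From integrals to residues}
For $m\in\mathbb Z$, integration over a vertical line to the right of $0$ gives
\[
\int x^m\,\frac{e^{wx^2/2}\,dx}{\mathrm i\sqrt{2\pi}}=\gamma_m\,w^{-(m+1)/2},
\]
with $\gamma_0=1$ and $\gamma_m=-(m-1)\gamma_{m-2}$. Hence $\gamma_m=1/(-m-1)!!$ for even $m$. Odd values of $m$ only produce integer powers of $w$. So the coefficient of $w^{d+3/2}$ in the integral of $w^kx^m$ is
\begin{equation}\label{eq:coef}
\Res_{x=0}\,x^m\,\frac{x^{2d+3-2k}}{(2d+3-2k)!!}\,dx .
\end{equation}

Expand $A$ at $x_n=\infty$. Given $N$, we can truncate the expansion so that the remainder is bounded by $|x_n|^{-N}$ times a polynomial in $|x_1|,\dots,|x_{n-1}|$. This bound holds on all contours with ${\rm Re}\,x_n$ large enough.

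For small $w_n$, move the last contour to ${\rm Re}\,x_n=w_n^{-1/2}$. No pole is crossed, and the remainder contributes $O(w_n^{(N-1)/2})$. The asymptotic expansion of \eqref{eq:gauss} as $w_n\to0$ can therefore be computed term by term.

Extracting the coefficient of $w_n^{d_n+3/2}$ by \eqref{eq:coef} leaves an integral of the same type in $n-1$ variables. Repeating the argument, we find
\[
\int_{\M_{g,n}}c\,\prod_i\psi_i^{d_i}=\sum_{k_1,\dots,k_n\ge0}\Res\;[w_1^{k_1}\cdots w_n^{k_n}]A\;\prod_i\frac{x_i^{2d_i+3-2k_i}}{(2d_i+3-2k_i)!!}\,dx_i
\]
for all $d_i\in\mathbb Z$. Here $A$ is expanded for $|x_1|\ll\dots\ll|x_n|$, and the left-hand side is $0$ if some $d_i<0$.

Finally, let $\varphi_d(u)=(2u)^{d+3/2}/(2d+3)!!$. Then
\[
\varphi_d^{(k)}(x^2/2)=\frac{x^{2d+3-2k}}{(2d+3-2k)!!},\qquad
H_\alpha[\varphi_d]=\sum_{k\ge0}\varphi_d^{(k)}(y)\,[w^k]\big(e^{-wy}H_\alpha(w)\big).
\]
By Wick's formula, the sum of residues above is the cumulant $\kappa_g$ of the elements $\Res H_{\alpha_i}[\varphi_{d_i}]\,dx$. By \eqref{eq:frac}, these elements are $J_{\alpha_i,2d_i+1}/(2d_i+1)!!$. This proves Proposition~\ref{prop:closed}. \qed

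\end{document}
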